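\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{How to Analyze a Discreet Rumor by Muting One Node}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the PPUSH algorithm for the {\em mobile telephone model}, every node that knows a rumor offers it, once per round, to a random neighbor that does not. Ghaffari and Newport proved that PPUSH informs all $n$ nodes in $O((1/\alpha)\Delta^{1/\tau}\tau\log^3 n)$ rounds, with high probability, if the network has vertex expansion $\alpha$, has maximum degree $\Delta$, and is stable for $\tau\le\log\Delta$ rounds at a time. We give a self-contained proof of this theorem that takes little more than a page and uses neither matchings nor concentration bounds. Its main step compares the execution with one in which a single node is muted. The proof also yields the stronger bound $O((1/\alpha)(\tau+\Delta^{1/\tau})\log n)$.
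\end{abstract}

\section{Introduction}
\label{sec:intro}

Picture a conference hall in which a rumor travels by whisper. Those who have heard it wear their badges upside down, and in every round each of them approaches a random neighbor whose badge is still upright. Effort is wasted whenever several people approach the same listener. Ghaffari and Newport~\cite{GN16}, to whom this picture is due, proved that such collisions cannot delay the rumor for long in a well-connected crowd that does not move too quickly. This paper gives a short proof of their theorem.

\paragraph{The Mobile Telephone Model.}
The hall is formalized in~\cite{GN16} as a network in which each node takes part in at most one connection per round, can show a short tag to its neighbors, and keeps the same neighbors for at least $\tau$ rounds at a time. The strategy above needs a one-bit tag and is called {\em productive PUSH}, or PPUSH. The main theorem of~\cite{GN16} (Theorem~7.1 there) says that, for $1\le\tau\le\log\Delta$, PPUSH finishes with high probability in
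\begin{equation}
O\big((1/\alpha)\,\Delta^{1/\tau}\,\tau\log^3 n\big)
\label{eq:old}
\end{equation}
rounds, where $n$ is the number of nodes, $\alpha$ the vertex expansion and $\Delta$ the maximum degree.

The original proof first finds a large matching between informed and uninformed nodes. It then shows that $\tau$ stable rounds approximate this matching. For $\tau=1$ this is done with degree classes. For $\tau\ge2$ it is done by an induction that prunes both sides of a bipartite graph, maintains four invariants, and applies Chernoff bounds to independent and to negatively associated variables. Finally, successful phases are counted using stochastic dominance and another Chernoff bound.

\paragraph{Results.}
In Section~\ref{sec:ppush} we prove that, for every integer $1\le r\le\tau$, PPUSH finishes with high probability in
\[
O\big((1/\alpha)\,(r+\Delta^{1/r})\log n\big)
\]
rounds. Taking $r=\tau$ gives~\eqref{eq:old} with a factor of $\log^2 n$ to spare. The proof looks at a phase of $r$ stable rounds and has three steps.
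\begin{enumerate}
\item An informed node either runs out of uninformed neighbors or has a fair chance of informing one of them single-handedly. We compute this chance exactly by muting the node.
\item The nodes that do not run out, together with the newly informed nodes, separate the graph. By expansion there are many of them, so the phase informs many nodes in expectation.
\item The ratio of uninformed to informed nodes therefore shrinks geometrically in expectation, and Markov's inequality finishes the proof.
\end{enumerate}
The same argument covers every $r$, including $r=1$, and it relies on no result from the literature beyond textbook inequalities.

\paragraph{Returning to the Conference Hall.}
Suppose that you know the rumor but keep quiet and watch. If in some round the others miss a fraction $x$ of your uninformed neighbors, then with probability $x$ your whisper would have reached someone whom nobody else reached. Unless the others inform all of your neighbors, these fractions multiply to at least $1/\Delta$, so over $r$ rounds they average at least $\Delta^{-1/r}$. This is the only point at which collisions enter the proof.

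\section{Related Work}
\label{sec:related}

Randomized rumor spreading in the classical telephone model, where a node may answer any number of calls at once, goes back to Frieze and Grimmett~\cite{FG85}. In that model Giakkoupis~\cite{Gia14} proved a tight bound of $O((1/\alpha)\log n\log\Delta)$ rounds for PUSH-PULL. Daum et al.~\cite{DKM16} studied the effect of allowing only one incoming call, and Ghaffari and Newport~\cite{GN16} added tags and changing topologies. Their analysis of PPUSH was later used for gossip with many rumors~\cite{New17,NW19}. Newport et al.~\cite{NWZ21} reworked its inductive step and obtained $O((1/\alpha)\log n\log^2\Delta)$ rounds on static graphs. Their proof retains the matching, the pruning and the invariants, and it adds a case analysis of good and bad nodes.

The arguments closest to ours concern a related process for bipartite matching, in which a fixed set of nodes make random proposals and each retires once it is matched. Dobzinski et al.~\cite{DNO14} showed that $r$ rounds of this process give an $O(n^{1/(r+1)})$-approximation. Bar-Yehuda et al.~\cite[Appendix~B.4]{BCGS17} analyzed it one node at a time: in each round, either the degree of a node falls by a factor $K$ or its proposal succeeds with probability at least $1/K$. Recently Mehra et al.~\cite{MMS26} multiplied per-round inequalities of this kind and summed the progress over all rounds, improving the approximation factor to $O(n^{1/(r+1)}/r)$. They also use the proposers that still have free neighbors to complete a vertex cover. The trade-off between degree loss and success, and the telescoping product that we use in Lemma~\ref{lem:node}, should be credited to these papers.

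Our other tools have precedents too. Fixing all other random choices and removing one vertex is a standard device, used for example in the analysis of online matching by Devanur et al.~\cite{DJK13}. The expansion count in Lemma~\ref{lem:phase} is essentially the one that~\cite[Lemma~5.4]{GN16} applies to the endpoints of a maximum matching. The last step is the usual multiplicative drift argument~\cite{DG10}.

What we add are two observations about PPUSH. First, a node has no effect on the informed set until it makes a proposal that nobody duplicates. Its degrees up to that moment can therefore be treated as fixed numbers, although new proposers keep joining and none retire. Second, by counting the {\em senders} of such proposals we get a measure of progress that is bounded by the smaller side of the cut and can be compared directly with a separator. This removes the matching, and it makes a bound on the expectation sufficient.

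\section{Preliminaries}
\label{sec:prelim}

All graphs are undirected and connected, on a common set $V$ of $n\ge2$ nodes. The {\em boundary} $\partial Q$ of a set $Q\subseteq V$ consists of the nodes outside $Q$ that have a neighbor in $Q$. The {\em vertex expansion} of a graph is the largest $\alpha$ such that
\[
|\partial Q|\ge\alpha|Q| \qquad\text{whenever } |Q|\le n/2 .
\]
Connectivity gives $\alpha>0$, and any set of size $\lfloor n/2\rfloor$ shows that $\alpha\le2$. A {\em dynamic graph} is a sequence of graphs, one per round. Its vertex expansion $\alpha$ is the smallest, and its maximum degree $\Delta$ the largest, among the graphs in the sequence. Besides Markov's inequality, we use only the following.

\begin{fact}
\label{fact:ineq}
For $x\ge0$ we have $1-x\le e^{-x}\le 1/(1+x)$. For $x_1,\dots,x_r\ge0$ we have $x_1+\dots+x_r\ge r\,(x_1\cdots x_r)^{1/r}$.
\end{fact}

\section{Model and Problem}
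\label{sec:model}

We work in the mobile telephone model of~\cite{GN16} with one-bit tags. The network is a dynamic graph. It has {\em stability at least $\tau$} if the rounds can be split into consecutive {\em stable intervals}, each of at least $\tau$ rounds, within which the graph does not change. A static graph has $\tau=\infty$.

In each round, every node first shows one bit to its neighbors. It then either sends a connection proposal to one neighbor or listens. A listening node that receives proposals accepts one of them, possibly chosen by an adversary, and the two connected nodes communicate. In the {\em rumor spreading problem}, one node is initially {\em informed} of a rumor, and the goal is to inform all nodes.

\section{Rumor Spreading with PPUSH}
\label{sec:ppush}

The PPUSH algorithm of~\cite{GN16} does the following in every round.
\begin{quote}
Each node shows whether it is informed. An informed node proposes to a uniformly random uninformed neighbor, if it has one, and passes on the rumor if accepted. Uninformed nodes listen.
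\end{quote}
The nodes that become informed in a round are exactly the targets of that round's proposals, so it does not matter which proposals are accepted. We realize the random choices as follows: in each round, each node draws an independent uniformly random ordering of $V$, and an informed node proposes to its first uninformed neighbor in that ordering.

\begin{theorem}
\label{thm:main}
Consider a dynamic graph with $n$ nodes, vertex expansion $\alpha$, maximum degree $\Delta$ and stability at least $\tau$. For every integer $1\le r\le\tau$ and every constant $c>0$, with probability at least $1-n^{-c}$, PPUSH informs all nodes within $O\big((1/\alpha)(r+\Delta^{1/r})\log n\big)$ rounds.
\end{theorem}

Since $\tau+\Delta^{1/\tau}\le2\tau\Delta^{1/\tau}$, the case $r=\tau$ implies~\eqref{eq:old}. On a static graph with $\Delta\ge4$, the choice $r=\lceil2\log\Delta/\log\log\Delta\rceil$ gives $O((1/\alpha)\log n\log\Delta/\log\log\Delta)$ rounds.

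Section~\ref{sec:phase} bounds the expected progress in $r$ stable rounds, and Section~\ref{sec:finish} deduces the theorem.

\subsection{Phase Analysis}
\label{sec:phase}

Consider a {\em phase} of $r$ consecutive rounds on a fixed graph, and condition on everything that happened before it. Let $S$ and $U$ be the sets of informed and uninformed nodes at its start. Call a proposal {\em solo} if no other node proposes to the same target in the same round. The phase determines three random sets:
\begin{itemize}
\item $D\subseteq U$, the nodes that become informed during the phase;
\item $W\subseteq S$, the nodes of $S$ that make at least one solo proposal during the phase;
\item $A\subseteq S$, the nodes of $S$ that still have an uninformed neighbor when the phase ends.
\end{itemize}
Put $p=r/(r+\Delta^{1/r})$. We begin with a single node.

\begin{lemma}
\label{lem:node}
For every $u\in S$, we have $\Pr[u\in W]\ge p\cdot\Pr[u\in A]$.
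\end{lemma}

\begin{proof}
Fix the orderings of all nodes other than $u$. It suffices to prove the inequality under this conditioning. Consider the {\em muted} run of the phase, in which $u$ shows that it is informed but never proposes. This run is deterministic. Let $N_t$ be the set of uninformed neighbors of $u$ after $t$ rounds of it, and let $d_t=|N_t|$, so that $\Delta\ge d_0\ge\dots\ge d_r$. The target of a proposal that is not solo would be informed without that proposal. Hence, until $u$ makes its first solo proposal, the real run has the same informed sets as the muted run.

If $d_r=0$, it follows that $u\notin W$ implies $u\notin A$, and so $\Pr[u\in W]\ge\Pr[u\in A]$.

Now let $d_r\ge1$. Given that $u$ makes no solo proposal before round $t$, its target in round $t$ is uniform in $N_{t-1}$, and the members of $N_{t-1}$ to which no other node proposes are exactly those of $N_t$. Its proposal is thus solo with probability $d_t/d_{t-1}$. These $r$ ratios have product $d_r/d_0\ge1/\Delta$, so Fact~\ref{fact:ineq} gives
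\[
\Pr[u\notin W]=\prod_{t=1}^{r}\Big(1-\frac{d_t}{d_{t-1}}\Big)
\le\exp\Big(-\sum_{t=1}^{r}\frac{d_t}{d_{t-1}}\Big)
\le\exp\big(-r\Delta^{-1/r}\big)
\le\frac{1}{1+r\Delta^{-1/r}}=1-p .
\]
Hence $\Pr[u\in W]\ge p\ge p\cdot\Pr[u\in A]$.
\end{proof}

Next we sum over the nodes and use expansion.

\begin{lemma}
\label{lem:phase}
Let $k=\min\{|S|,|U|\}$ and $Z=\min\{|D|,k\}$. Then $\E[Z]\ge\alpha pk/6$.
\end{lemma}

\begin{proof}
Distinct solo proposals inform distinct nodes, so $|W|\le|D|\le|U|$. Also $|W|\le|S|$. Thus $|W|\le Z$, and summing Lemma~\ref{lem:node} over $u\in S$ gives $\E|A|\le\E[Z]/p$.

By the definition of $A$, no edge joins $S\setminus A$ to $U\setminus D$. The smaller of these two sets, call it $Q$, therefore has $\partial Q\subseteq A\cup D$. Its size satisfies $k-|A|-|D|\le|Q|\le n/2$, so
\[
|A|+|D|\ \ge\ \alpha|Q|\ \ge\ \alpha\,(k-|A|-|D|).
\]
As $\alpha\le2$, this gives $|A|+|D|\ge\alpha k/3$. Since $k\ge\alpha k/3$ as well, we have $|A|+Z\ge\alpha k/3$. Taking expectations, $\alpha k/3\le\E[Z]/p+\E[Z]\le2\,\E[Z]/p$.
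\end{proof}

\subsection{Connecting the Phases and Proving Theorem~\ref{thm:main}}
\label{sec:finish}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
Cut each stable interval, from its beginning, into phases of $r$ rounds. Each interval holds at least one phase and has fewer than $r$ rounds left over, so the $j$th phase ends by round $2rj$.

Let $\Phi$ be the number of uninformed nodes divided by the number of informed nodes. It starts at $n-1$, never increases, and exceeds $1/n$ as long as some node is uninformed. A phase that starts with $\Phi=|U|/|S|>0$ ends with the value
\[
\Phi'\ \le\ \frac{|U|-Z}{|S|+Z}
\ =\ \Phi\cdot\Big(1-\frac{Z}{|U|}\Big)\Big(1-\frac{Z}{|S|+Z}\Big)
\ \le\ \Phi\cdot\Big(1-\frac{Z}{2k}\Big),
\]
because at least one of $|U|$ and $|S|+Z$ is at most $2k$. By Lemma~\ref{lem:phase}, the expectation of $\Phi'$ given the past is at most $(1-\alpha p/12)\,\Phi$. This also holds when $\Phi=0$. After $j$ phases we therefore have $\E[\Phi]\le ne^{-\alpha pj/12}$, and by Markov's inequality
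\[
\Pr[\text{some node is uninformed after $j$ phases}]\ \le\ n^2e^{-\alpha pj/12}.
\]
For $j=\lceil12(c+2)\ln n/(\alpha p)\rceil$ this is at most $n^{-c}$. Since $r/p=r+\Delta^{1/r}$, these phases end within $2rj=O\big((1/\alpha)(r+\Delta^{1/r})\log n\big)$ rounds.
\end{proof}

\end{document}
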